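\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}[section]
\newtheorem{question}[problem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Her}{Her}
\DeclareMathOperator{\maol}{maol}
\newcommand{\GamL}{\Gamma\mathrm{L}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bG}{\mathbf{G}}
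\newcommand{\bI}{\mathbf{I}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}

\begin{document}

\title{Finite primitive groups with a large suborbit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix $\rho\in(0,1]$. We study the finite primitive permutation groups that are close to $2$-transitive, in the sense that one orbit of a point stabilizer contains a proportion at least $\rho$ of the points. The non-affine ones are determined up to finitely many exceptions. The affine ones correspond to irreducible linear groups with a large orbit on vectors. We show that passing to blocks and castling turn such a linear group into one that has bounded order, or has dimension at most $64$ over a suitable field, or lies in one of seven explicit families. All seven families occur, and $64$ is best possible.
\end{abstract}

\section{Introduction}

\subsection{Motivation and main results}

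Much of finite permutation group theory deals with groups that have few orbits on pairs of points. The $2$-transitive groups are known \cite{Cam,Her}, and so are the primitive groups of rank three (see \cite{Lie87}). There are asymptotic results on groups of small rank \cite{Cuy,Sei} and on groups with boundedly many orbits on longer tuples \cite{KLM}. Each of these hypotheses restricts \emph{all} orbits of a point stabilizer.

Bors \cite{Bor} asked what can be deduced from \emph{one} large orbit. He proved that if $\Aut(G)$ has an orbit of length at least $\rho|G|$ on the finite group $G$, then the nonabelian composition factors of $G$ have order bounded in terms of $\rho$. His hypothesis says that the holomorph of $G$ has a large suborbit, so it makes sense for any transitive group.

\begin{definition}
For a group $A$ acting on a finite set $X$, let $\delta(A,X):=\max_{x\in X}|x^A|/|X|$. For a transitive group $P$ on $\Omega$, let $\delta(P):=\delta(P_\omega,\Omega)$, where $\omega\in\Omega$.
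\end{definition}

The quantity $\maol(G)$ of \cite{Bor} is $\delta(\Aut(G),G)$. Our subject is the primitive groups with $\delta(P)\geq\rho$, or equivalently the vertex-primitive, arc-transitive groups of dense digraphs. The theorem of \cite{Bor} essentially disposes of those with a nonabelian regular normal subgroup. The richest case is that of an abelian regular normal subgroup. There one asks for a density version of Hering's theorem \cite{Her} on transitive linear groups.

The answer differs in kind from Hering's. Large orbits behave like the dense orbits of prehomogeneous vector spaces, which Sato and Kimura \cite{SK} classified in the irreducible complex case (see Chen \cite{Che} for positive characteristic). In particular, their castling transform makes new examples from old ones.

\begin{definition}\label{redDef}
A \emph{pair} $(H,V)$ consists of a finite vector space $V$ over a prime field $\IF_p$ and an irreducible subgroup $H\leq\GL(V)$. A \emph{reduction} is one of the following operations.
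\begin{enumerate}
\item \emph{Passing to a block.} If $H$ permutes the summands of $V=V_1\oplus\cdots\oplus V_l$, where $l\geq2$, replace $V$ by $V_1$, and $H$ by the group that the stabilizer of $V_1$ induces on it. If this is impossible, the pair is \emph{primitive}.
\item \emph{Castling.} Suppose that $V=N\otimes_kW$ for a finite field $k$, that $2\leq n:=\dim N<a:=\dim W$, and that $\SL(N)\otimes1$ is a normal subgroup of $H$. The elements of $H$ then have the form $g\otimes b$ with $g,b$ semilinear. Let $B\leq\GamL(W)$ consist of all $b$ that occur. Choose $m$ with $a-n\leq m<n$. Replace $V$ by $k^m\otimes_kW^*$, and $H$ by the group of all $g\otimes b$ such that $g\in\GamL_m(k)$ and $b\in B$ have the same field automorphism.
\end{enumerate}
\end{definition}

Below, $N$ and $W$ are spaces over a finite field $k$ of characteristic $p$. We write $\Cl(N)$ for one of $\Sp(N)$, $\SU(N)$, $\Omega(N)$ with $\dim N\geq3$. The spaces of alternating, symmetric and Hermitian forms on $N$ are denoted by $\Alt(N)$, $\Sym(N)$ and $\Her(N)$; the second is used only for odd $p$.

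\begin{theorem}\label{thmA}
For each $\rho\in(0,1]$ there is a constant $C$ with the following property. Every pair with $\delta\geq\rho$ can be transformed, by finitely many reductions none of which decreases $\delta$, into a primitive pair $(H,V)$ for which one of the following holds:
\begin{enumerate}
\item $|V|\leq C$.
\item $V=\IF_q^d$ and $H\leq\GamL_d(q)$ for some $q$ and some $d\leq64$.
\item $V$ is a module for a group $L$ as in the table below, and the image of $L$ in $\GL(V)$ is a product of components of $H$.
\end{enumerate}
\begin{center}\small\upshape
\begin{tabular}{llll}
\hline
Row & $L$ & $V$ & Conditions ($n=\dim_kN$)\\
\hline
I & $\SL(N)$ & $N\otimes_kW$ & $\dim W\leq n$\\
II & $\Cl(N)\times\SL(W)$ & $N\otimes_kW$ & $\dim W\leq n$\\
III & $\Cl(N)$ & $N\otimes_kW$ & $\dim W\leq n$; $\dim W\leq7$ or $|W|\leq C$\\
IV & $\Sp(N)\times\SL_m(k_0)$ & $N\otimes_{k_0}k_0^m$ & $[k:k_0]=2$, $m$ odd, $m<n$\\
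V & $\SL(N)$ & $\Alt(N)$, $\Sym(N)$, $\Her(N)$ & \\
VI & $\SL(N)$ & $\Alt(N)\oplus\Alt(N)$ & $n$ odd\\
VII & $\SL(N)$ & $N^*\otimes N^\sigma$ $(\sigma\neq1)$, & $\sigma\in\Aut(k)$, $|k^\sigma|^n\leq C$\\
 & & $N\otimes N^\sigma$ $(\sigma^2\neq1)$ & \\
\hline
\end{tabular}
\end{center}
\end{theorem}

\begin{theorem}\label{thmB}
For each $\rho\in(0,1]$ there is a constant $C$ with the following property. Let $P$ be a non-affine primitive group of degree greater than $C$ with $\delta(P)\geq\rho$. Then $S^l\unlhd P\leq Y\wr S_l$ in product action, where $l\geq1$, the group $Y$ is primitive and almost simple with socle $S$, and
\[
\delta(Y)\geq\rho,\qquad l\cdot(1-\delta(Y))\leq C.
\]
Moreover, one of the following holds:
\begin{enumerate}
\item $S=A_m$ acts on $j$-element subsets, and $j^2\leq Cm$.
\item $S$ is of Lie type and acts on the cosets of a parabolic subgroup.
\item $S$ is classical over $\IF_q$ and acts on an orbit of nondegenerate $j$-spaces or, in the linear case, on the decompositions into a $j$-space and a complement. Here $q^j\leq C$.
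\item $q\leq C$ is even, and $S$ is an orthogonal group over $\IF_q$ acting on nonsingular points, or a symplectic group over $\IF_q$ acting on an orbit of quadratic forms that polarize to its form.
\end{enumerate}
Conversely, these conditions imply that $\delta(Y\wr S_l)$ is at least a positive constant depending only on $\rho$ and $C$. In each of (1)--(4), $\delta(Y)$ is bounded away from $0$ in terms of $C$.
\end{theorem}

\begin{remark}\label{mainRem}
We add some comments on these statements.
\begin{enumerate}
\item Every row of the table contains examples with $|V|$ arbitrarily large and $\delta$ bounded away from $0$, and $64$ cannot be lowered; see Subsection \ref{exSub}. We do not list the groups in Theorem \ref{thmA}(2).
\item Castling cannot be omitted. Starting from $\GL_3(q)$ and reversing it repeatedly, one finds that $\GL_3(q)\otimes\GL_2(q)\otimes\GL_5(q)\otimes\GL_{29}(q)\otimes\cdots$, with any fixed number of factors, has $\delta\to1$ as $q\to\infty$.
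\item Rows IV and VII depend on subfields and field automorphisms, and have no counterpart in \cite{SK}. In row VII the field $k$ is arbitrarily large while $k^\sigma$ is bounded.
\item Suppose that $A\leq\Aut(G)$ has an orbit of length at least $\rho|G|$, and let $M$ be maximal among the proper $A$-invariant normal subgroups of $G$. Then $\delta(A,G/M)\geq\rho$. So either $G/M$ is nonabelian of bounded order (Subsection \ref{onsSub}), or Theorem \ref{thmA} describes the action of $A$ on $G/M$.
\end{enumerate}
\end{remark}

\subsection{Overview of the paper}

Section \ref{sec2} contains six lemmas, Section \ref{sec3} the proofs of the theorems, and Section \ref{sec4} two open problems. We use the classification of the finite simple groups.

Comparing group orders with degrees, in the manner of \cite{Lie85,Lie87}, leaves a list of borderline actions. In these the group is about as large as the set, and one has to show that \emph{every} stabilizer is large, even over $\IF_2$. Lemma \ref{sysLem} does this uniformly. It is a lower bound for the automorphism group of an arbitrary system of linear maps and forms. For centralizers in classical groups, sharper bounds of this kind are due to Fulman and Guralnick \cite[Section 6]{FG}.

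\subsection{Notation and terminology}

Logarithms without a subscript are to base $2$. A \emph{component} is a subnormal quasisimple subgroup. The twist of $N$ by $\sigma\in\Aut(k)$ is $N^\sigma$, and $k^\sigma$ is the fixed field. Bold letters denote algebraic groups over $\overline{\IF}_p$, always taken reduced.

We argue with sequences of counterexamples for a fixed $\rho$, passing to subsequences so that each integer parameter is constant or tends to infinity. The symbols $O$ and $o$ refer to such a sequence. The following facts are used without comment. If $B\leq A$, then
\[
\delta(B,X)\leq\delta(A,X)\leq|A:B|\,\delta(B,X).
\]
If $V$ is a section of a finite $A$-module $X$, then $\delta(A,V)\leq(|X|/|V|)\,\delta(A,X)$. If $V$ is a quotient of $X$, then also $\delta(A,X)\leq\delta(A,V)$. Finally, $\IF_q^a$ has at most $4q^{j(a-j)}$ subspaces of dimension $j$.

\section{Six lemmas for proving the main theorems}\label{sec2}

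\subsection{Wreath products and castling}

The inequality $\delta(A\wr S_l,X^l)\leq\delta(A,X)$ below is \cite[Lemma 2.3.1(2)]{Bor}.

\begin{lemma}\label{redLem}
\begin{enumerate}
\item Let $A$ act on $X$, with an orbit of proportion $\beta\in(0,1)$. Then
\[
\delta(A,X)^l\leq\delta(A\wr S_l,X^l)\leq\min\{\delta(A,X),\,O((l\beta(1-\beta))^{-1/2})\}.
\]
Also, $\delta(S_l,X^l)\leq j!/|X|^j$ for $1\leq j\leq l$.
\item Passing to a block does not decrease $\delta$.
\item In Definition \ref{redDef}(2), suppose that $\delta(H,V)\geq\rho$ and $a/2<n<a$. Then either some castling does not decrease $\delta$, or $|V|$ is bounded in terms of $\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1): The orbit proportions of $A\wr S_l$ are the values of a multinomial distribution with $l$ trials. An additional trial is a convolution, so it does not increase the largest value. Comparison with one trial, or with $j$ trials, gives two of the upper bounds. The third is the usual bound for the binomial distribution of the number of coordinates in the given orbit. The lower bound is clear.

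For (2): $H$ embeds in $H_1\wr S_l$, where $H_1$ is the irreducible group induced on $V_1$.

For (3): Castling gives a pair. Indeed, an invariant subgroup of $k^m\otimes W^*$ is $k^m\otimes U$ for a $B$-invariant subspace $U$, and then $N\otimes U^\perp$ is $H$-invariant.

Let $\pi(n,r)$ be the proportion of $n\times a$ matrices over $k$ of rank $r$. Let $r$ be the rank of the tensors in a largest $H$-orbit. Each of them has an $r$-dimensional support in $W$, so $B$ has an orbit on $r$-spaces of proportion $\beta\geq\delta(H,V)/\pi(n,r)$. Put $m:=a-r\geq a-n$.

Suppose that $m<n$. The tensors in $k^m\otimes W^*$ whose support is the annihilator of a member of this $B$-orbit form one orbit of the new group, of proportion $\beta\pi(m,m)$. As $m<n<a$, we have $\pi(m,m)\geq\pi(n,n)>1/2$. Hence $\pi(m,m)\geq\pi(n,r)$, and $\delta$ does not decrease.

If $m\geq n$, then $r<n$, and $\rho\leq\pi(n,r)\leq4|k|^{-(n-r)m}\leq4|k|^{-a/2}$. This bounds $|V|$.
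\end{proof}

\subsection{Automorphism groups of systems of maps and forms}

A \emph{system} $v$ over $\IF_q$ is a finite-dimensional $\IF_q$-space with a list of at most five linear endomorphisms, bilinear forms and quadratic forms. (Any fixed bound would do.) A \emph{decomposition} of $v$ is a direct sum decomposition that is invariant under the maps and orthogonal for the forms. Let $\bA(v)$ be the algebraic group of automorphisms of $v\otimes\overline{\IF}_q$, so that $\Aut(v)=\bA(v)(\IF_q)$. Call $v$ \emph{classical} if its only nonzero data are those defining a linear space or a nondegenerate unitary, symplectic or orthogonal space.

\begin{lemma}\label{sysLem}
Every system $v$ over $\IF_q$ has a decomposition $v=v_0\oplus v_1\oplus\cdots\oplus v_t$ such that $v_1,\ldots,v_t$ are nonzero, no three of them are isomorphic, and
\[
|\Aut(v)|\geq4^{-t}q^{\dim\bA(v)}.
\]
If $v=v'\oplus v''$ with $v''$ classical or zero, and $m=\dim v'$, then one can arrange that $t\leq m+2$, and that $4^t\leq q^{o(m)}$ as $m\to\infty$, uniformly in $q$.
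\end{lemma}

\begin{proof}
Let $\mathbf T$ be a maximal torus of $\mathbf R:=\bA(v)^\circ$ defined over $\IF_q$. Let $I$ be the set of pairs $\{\pm\chi\}$ with $\chi$ a nonzero weight of $\mathbf T$ on the underlying space. The maps of $v$ preserve the weight spaces $E_\chi$. The bilinear and polar forms pair $E_\chi$ only with $E_{-\chi}$, and the quadratic forms vanish on $E_\chi$ for $\chi\neq0$. So for each pair in $I$, the maps that act as $x$ on $E_\chi$, as $x^{-1}$ on $E_{-\chi}$ and trivially elsewhere form a torus of $\mathbf R$. It commutes with $\mathbf T$ and hence lies in $\mathbf T$. Therefore $\mathbf T$ is the direct product of these tori, and its character group is $\mathbb Z^I$.

The Weyl group $\mathcal W$ acts on $\mathbb Z^I$ by signed permutations. The Frobenius map acts as $q\varphi$, for a signed permutation $\varphi$ normalizing $\mathcal W$. Since $\mathcal W$ is generated by reflections, the group it induces on $I$ is generated by transpositions. It is thus the product of the symmetric groups on its orbits. Let $I_1,\ldots,I_t$ be the orbits of $\langle\mathcal W,\varphi\rangle$. Let $v_i$ be the sum of the weight spaces belonging to $I_i$, and let $v_0$ be the zero weight space. This is a decomposition over $\IF_q$.

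Steinberg's count of rational maximal tori \cite[Theorem 3.4.1]{Car}, applied to $\mathbf R$ modulo its unipotent radical, can be written as
\[
\frac{q^{\dim\mathbf R}}{|\mathbf R(\IF_q)|}=\frac1{|\mathcal W|}\sum_{w\in\mathcal W}\det(1-q^{-1}w\varphi)^{-1}.
\]
A cycle of length $c$ of $w\varphi$ on $I$ contributes a factor at most $(1-2^{-c})^{-1}$. For random $w$, the cycle lengths on $I_i$ are a fixed multiple of those of a uniformly random permutation of one $\mathcal W$-orbit, independently for different $i$. The mean of $\prod(1-2^{-c})^{-1}$ over $S_h$ is $\prod_{j\leq h}(1-2^{-j})^{-1}<4$. So the displayed quantity is at most $4^t$.

Suppose that $v_1,v_2,v_3$ are isomorphic. The factor of $\mathbf T$ belonging to $I_i$ is a maximal torus of $\bA(v_i)$. Over $\overline{\IF}_q$ we may therefore identify the three systems so that these tori correspond. The circulant $3\times3$ matrices with first row $(x,y,z)$, where
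\[
x+y+z=1,\qquad xy+yz+zx=0,
\]
are orthogonal, so they act as automorphisms of $v_1\oplus v_2\oplus v_3$. In every characteristic they form an irreducible curve containing the identity and a $3$-cycle. That $3$-cycle therefore lies in $\mathbf R$. It normalizes $\mathbf T$ and moves $I_1$, a contradiction.

For the last assertion, choose $\mathbf T$ to contain a rational maximal torus of $\bA(v'')$. The nonzero weight spaces of the latter are lines, and they span a subspace of codimension at most $1$ in $v''$. The corresponding pairs are permuted transitively by permutation matrices in $\bA(v'')^\circ$, which normalize $\mathbf T$. Hence all but one of $v_1,\ldots,v_t$ have total dimension at most $m+1$, and $t\leq m+2$. This gives $4^t\leq q^{o(m)}$ if $q\to\infty$. For bounded $q$ there are only boundedly many systems of each dimension, so $t=o(m)$.
\end{proof}

\subsection{Borderline modules without a large orbit}

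Let $\dim_kN=n$. We consider the following modules $\X$ for a group $G$, each with a subfield $k_0$ of order $q_0$ and an integer $r$.
\begin{enumerate}
\item[(a)] $G=\GL(N)$ and $\X=\X_1\oplus\X_2$, where each $\X_i$ is $\Alt(N)$, $\Sym(N)$ or $\Her(N)$, and $n$ is even if both are $\Alt(N)$. Here $[k:k_0]=2$ if $\Her(N)$ occurs, and $k_0=k$ otherwise. Put $r:=n$ if $\X_1=\X_2\neq\Alt(N)$, and $r:=\lfloor n/2\rfloor$ otherwise.
\item[(b)] $G=\GL(N)$ and $\X=N^*\otimes N^\sigma$ or $N\otimes N^\sigma$, for any $\sigma\in\Aut(k)$. Here $k_0=k^\sigma$ and $r:=\lfloor n/2\rfloor$.
\item[(c)] $G=\GL(N)\times\GL(M)$ for a $k_0$-space $M$, and $r:=n$. Either $k_0=k$, $\dim M=n$ and $\X=\Hom(M,N)^2$, or $[k:k_0]=4$, $\dim M=2n$ and $\X=\Hom_{k_0}(M,N)$.
\end{enumerate}

\begin{lemma}\label{tameLem}
Fix integers $c,s\geq0$, and consider a sequence of these modules with $r>s$ and $q_0^n\to\infty$. In (b), assume that the order of $\sigma$ is bounded. Then
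\[
(n\log q_0)^c\,q_0^s\,\delta(G,\X)\to0.
\]
If only orbits of nonsingular tensors are counted in (b), this holds for arbitrary $\sigma$.
\end{lemma}

\begin{proof}
By restriction of scalars, $G$ is the group of $k_0$-points of a connected group $\bG$ acting on $\overline\X:=\X\otimes_{k_0}\overline{\IF}_p$, and $|G|\leq q_0^{\dim\bG}$. We claim that all $\bG$-orbits have codimension at least $r$. To a generic element we attach a linear operator, as follows.

In (a), order the forms $f_1,f_2$ so that $f_1$ is nondegenerate. Take $f_1^{-1}f_2$, or its square if it is only semilinear. In (b), the element is a semilinear operator or a sesquilinear form, and a form gives a semilinear operator on composing it with the inverse of its transpose. Take the power of this operator with exponent the order of $\sigma$. In the first case of (c), take the quotient of the two maps. In the second case, an element of $\overline\X$ consists of four maps from a $2n$-space to $n$-spaces. Two of the kernels are graphs of isomorphisms between the other two, and we take the quotient of these isomorphisms.

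The characteristic polynomial of the operator is a rational $\bG$-invariant, and it is multiplicative on direct sums. It is defined for $n=1$, except for two alternating forms. It is nonconstant on $\overline\X$ for $n=2$, and already for $n=1$ in the cases with $r=n$. Nonconstancy is seen by scaling one matrix, except for $N\otimes N^\sigma$ with $\sigma$ of odd order. There the operators include all $AA^{-\mathrm T}$, and an antidiagonal $A$ gives arbitrary eigenvalues $x,x^{-1}$. Taking direct sums shows that the characteristic polynomials fill a variety of dimension at least $r$. So generic orbits have codimension at least $r$, and by semicontinuity all orbits do.

The stabilizer of $x\in\X$ in $\bG$ is $\bA(v)$ for a system $v$ over $k_0$: record the $k$-structure and the splitting $N\oplus M$ by linear maps, and compose the forms with the trace. By Lemma \ref{sysLem}, the orbit of $x$ has proportion at most $4^tq_0^{-r}$. If $[k:k_0]$ is bounded, then $\dim v=O(n)$. So $4^t$ is bounded when $n$ is, and $4^t\leq q_0^{o(n)}$ when $n\to\infty$. This proves the first assertion.

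The same two estimates hold for nonsingular $x$ in (b), whatever $\sigma$ is. The summands $v_i$ are $k$-subspaces, so $t\leq n$. The nonsingular orbits in dimension $j$ are the $\psi$-twisted conjugacy classes of $\GL_j(k)$, where $\psi$ is $\sigma$ or its product with the inverse transpose. Their number equals the number of $\psi$-stable conjugacy classes. The rational canonical form of such a class has entries in $k^{\sigma^2}$, which has at most $q_0^2$ elements. So the number is bounded in terms of $j$ and $q_0$, and again $t=o(n)$ for bounded $q_0$.
\end{proof}

\subsection{Random Gram matrices}

\begin{lemma}\label{gramLem}
Let $N$ carry a nondegenerate alternating or Hermitian form, or a quadratic form with nondegenerate polarization. Let $U$ be a $k$-space with $a:=\dim U\leq n:=\dim N$, and let $\X$ be the space of all forms of the same kind on $U$. Let $\gamma:\Hom(U,N)\to\X$ be the pull-back map. Then, for every $\mathcal O\subseteq\X$,
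\[
\left(\frac{|\gamma^{-1}(\mathcal O)|}{|\Hom(U,N)|}\right)^2\leq11\,\frac{|\mathcal O|}{|\X|}.
\]
\end{lemma}

\begin{proof}
The additive characters $\chi_\xi$ of $\X$ are indexed by the alternating, Hermitian or symmetric $a\times a$ matrices $\xi$, respectively. The function $\chi_\xi\circ\gamma$ is a quadratic phase. Its polarization is given by the tensor product of $\xi$ with the form, or polar form, of $N$. If $\xi$ has rank $j$, the radical has index $|k|^{nj}$, so the mean of $\chi_\xi\circ\gamma$ has squared modulus at most $|k|^{-nj}$. At most $4|k|^{j(a-j)+j(j+1)/2}$ matrices $\xi$ have rank $j$. Hence the squared moduli sum to at most $4\sum_{j\geq0}2^{-j(j-1)/2}<11$. Now apply Parseval's identity and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Components of primitive linear groups}\label{primSub}

Let $(H,V)$ be a primitive pair. Choose a subfield $F\subseteq\End(V)$ maximal subject to being normalized by $H$, and put $q:=|F|$ and $d:=\dim_FV$. Replacing $H$ by $HF^\times$ changes neither the components nor the way they are permuted, so assume that $F^\times\leq H$. Let $L_1,L_2,\ldots$ be the components, and put $\lambda_i:=\log_q|L_i|$. The next lemma is standard Clifford theory.

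\begin{lemma}\label{ordLem}
As an $FL_i$-module, $V$ is a multiple of an absolutely irreducible module. Its dimension $d_i$, the \emph{degree} of $L_i$, satisfies $\lambda_i\leq d_i^2-1$, and $\prod_id_i$ divides $d$. Moreover,
\[
|H|\leq q^{1+\eta(d)}\prod_j|L_j|,\qquad |N_H(L_i)|\leq q^{1+\eta(d/d_i)}|\Aut(L_i)|\prod_{j\neq i}|L_j|,
\]
where $\eta(x)=O(\log^2(2x))$, and $\eta(x)\to0$ for fixed $x$ as $q\to\infty$.
\end{lemma}

\begin{proof}
Put $H_0:=H\cap\GL_F(V)$, of index at most $\log q$. A normal subgroup of $H$ lying between $F^\times$ and $H_0$ is homogeneous by primitivity. It therefore spans a simple algebra, whose centre is $F$ by maximality. Applied to the generalized Fitting subgroup of $H_0$, this gives the first assertions.

It also shows that the characteristic abelian subgroups of the Fitting subgroup $R$ of $H_0$ are scalar. So $R$ has class at most $2$ and $|R:F^\times|=d_0^2$, where $d_0\prod_id_i$ divides $d$. At most $d_0^{4\log d_0+2}$ automorphisms of $R$ fix $F^\times$ pointwise. The group $H_0/F^\times$ acts faithfully on $R\prod_iL_i$, and there are at most $\log(d/d_i)$ components besides $L_i$. Both bounds follow, since $|\Out(L_j)|=O(\log|L_j|)=O(d_j^2\log q)$.
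\end{proof}

Call a component $L$ a \emph{Lie component} if it is a central quotient of the group of fixed points of a Steinberg endomorphism of a simply connected simple group $\bL$ in characteristic $p$. Call it \emph{natural} if moreover $L=\SL(N)$ or $\Cl(N)$, for a space $N$ over a subfield $k\subseteq F$, and its irreducible module is $N\otimes_kF$. In that case
\begin{equation}\label{natEq}
V=N\otimes_kW,\qquad n:=\dim N,\qquad e:=[F:k],\qquad a:=\dim_kW=ed/n.
\end{equation}
Here $\log_q|L|$ is at most $(n^2-1)/e$ for $\SL(N)$, at most $n(n+1)/2e$ for $\Sp(N)$, and at most $n^2/2e$ otherwise.

Call $L$ \emph{quadratic} if $\bL$ is classical and the module is a nontrivial composition factor of the tensor product of two Frobenius twists of the natural module or its dual. The twists may be trivial.

\begin{lemma}\label{modLem}
Let $L$ be a component of degree $m$, and let $\lambda=\log_q|L|$.
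\begin{enumerate}
\item If $L$ is not a Lie component, then either $\log|L|=O(m^{2/3})$, or $L$ is an alternating group on its fully deleted permutation module and $\log|L|=O(m\log m)$.
\item Let $L$ be a Lie component that is not natural. Then $\lambda<3m$, and $\lambda\leq24$ if $m\leq14$. If $m\geq22$ and $\lambda\geq0.98m$, then one of the following holds: $L$ is quadratic and $\lambda\leq9m/4$; or $L$ is exceptional, the module is its irreducible adjoint module and $\lambda\leq\dim\bL$; or $\lambda\leq\dim\bL$ and $(\bL,m)$ is in the following list.
\end{enumerate}
\begin{center}\small\upshape
\begin{tabular}{c|ccccccccc}
$\bL$ & $A_6$ & $A_7$ & $B_5,C_5$ & $D_6$ & $B_6,C_6$ & $D_7$ & $F_4$ & $E_6$ & $E_7$\\
\hline
$m$ & 35 & 56 & 32 & 32 & 64 & 64 & 25, 26 & 27 & 56\\
$\dim\bL$ & 48 & 63 & 55 & 66 & 78 & 91 & 52 & 78 & 133
\end{tabular}
\end{center}
\end{lemma}

\begin{proof}
For (1): This follows from the lower bounds on degrees due to Landazuri--Seitz, James and Wagner, collected in \cite[\S5.3]{KL}. They give $\log|L|=O(\log^2m)$ in cross characteristic, and $\log|L|=O(\sqrt m\log m)$ for the remaining modules of alternating groups and their covers.

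For (2): By Steinberg's theorem, the module is a tensor product of twists of $j$ nontrivial restricted modules. Since it is realized over $F$, the $q$-th power map permutes these factors \cite[\S5.4]{KL}. Its orbits have a common length $s\mid j$, factors in one orbit have equal dimension, and $\lambda\leq s\dim\bL$.

For $j=1$, the assertions are read off from L\"ubeck's lists \cite[Theorems 4.4 and 5.1]{Lue}, which include all restricted irreducible modules of dimension at most $\dim\bL/0.98$. The Suzuki groups in dimension $4$, and ${}^3D_4$ and the spin modules of ${}^2D_4$ in dimension $8$, are not natural in our sense. They have $\lambda\leq5$, $28/3$ and $14$, respectively.

For $j\geq2$, let $m_0$ be the least dimension of a nontrivial $\bL$-module. Then $\dim\bL<m_0^2$ and $m\geq m_0^j$, so $\lambda<2m$. If $m\leq14$, then $\bL$ is $A_1$ or $A_2$ and $\lambda\leq16$. If $m\geq22$ and $\lambda\geq0.98m$, the same inequalities force $j=2$. The lists then show that $\bL$ is classical and that both factors are twists of the natural module or its dual.
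\end{proof}

\section{Proofs of the main theorems}\label{sec3}

\subsection{Proof of Theorem \ref{thmA}}

Reductions decrease $|V|$, so we may apply them until every further one would decrease $\delta$. By Lemma \ref{redLem}(2), the resulting pair is primitive. If the theorem fails for $\rho$, there is a sequence of such pairs, with $\delta(H,V)\geq\rho$, violating (1)--(3) for values of $C$ that tend to infinity. We use the notation of Subsection \ref{primSub}. Then $d\geq65$, and either $d\to\infty$, or $d$ is constant and $q\to\infty$.

If $\SL(N)$ is a natural component, then in the notation of \eqref{natEq},
\begin{equation}\label{slEq}
a\geq2n.
\end{equation}
Indeed, $a\leq n$ is row I. If $n<a<2n$, then $n\nmid a$, so no other component has degree $n$. Then $\SL(N)$ is normal, and Lemma \ref{redLem}(3) bounds $|V|$.

\medskip\noindent\emph{Step 1: Only the Lie components matter.} We claim that
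\begin{equation}\label{sumEq}
\sum_{L_i\text{ Lie}}\lambda_i\geq
\begin{cases}d-1-o(1)&\text{if $d$ is constant,}\\ d-o(d)&\text{if }d\to\infty.\end{cases}
\end{equation}
In particular, the sum is eventually at least $0.98d$.

As $|H|\geq\rho q^d$, this follows from Lemmas \ref{ordLem} and \ref{modLem}(1), with one possible exception. The exception is that $d\to\infty$ and some component $A_m$, acting on its deleted module $D$ of dimension greater than $\sqrt d$, satisfies $\log|V|=O(m\log m)$. This component is normal, $V=D\otimes_{\IF_p}W$, and $Q:=|W|\leq m^{O(1)}$. Since $H$ lies in the image of $S_m\times\GL(W)$ and $V$ is a section of $W^m$,
\[
\rho\leq Q^{2+\log Q}\,\delta(S_m,W^m).
\]
The right side tends to $0$ by Lemma \ref{redLem}(1): use the binomial bound if $Q$ is bounded, and $j=\lceil3\log Q\rceil$ otherwise. This proves the claim.

\medskip\noindent\emph{Step 2: Every natural component $L=\Cl(N)$ has $a>n$.} Suppose that $a\leq n$, and put $w:=d/n=a/e$. As row III fails, $a\geq8$ and $q^w\to\infty$. Since $d\leq n^2$, the group $H_1:=N_H(L)$ has index at most $2$. Its elements are of the form $g\otimes b$ with $g$ a semisimilarity of $N$. So $H_1$ acts on the space $\X$ of Lemma \ref{gramLem}, for $U=W^*$, in such a way that $\gamma:V\to\X$ is equivariant and $L$ acts trivially. Therefore
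\begin{equation}\label{gramEq}
\delta(H_1,\X)\geq\rho^2/44.
\end{equation}
In the symplectic, unitary and orthogonal cases, $\log_{|k|}|\X|$ is $a(a-1)/2$, $a^2/2$ and $a(a+1)/2$. Also $|\Out(L)|=O(\log q)$, apart from a factor at most $|k|^{1/2}+1$ in the unitary case. By Lemma \ref{ordLem}, the sum $\lambda'$ of the $\lambda_i$ over the other components satisfies
\begin{equation}\label{restEq}
w^2-1\geq\lambda'\geq w(a-1)/2-1-o(w),
\end{equation}
with $a+1$ in place of $a-1$ in the orthogonal case. So either $e=1$ and $w\geq8$, or $e=2$ and $w\geq4$.

If no other component has degree $w$, then $\lambda'\leq w^2/4+2$. If one has degree $w$ but is not natural, then $\lambda'<3w$ or $\lambda'=o(w^2)$ by Lemma \ref{modLem}. All of these contradict \eqref{restEq}. So there is exactly one other component $L'$, and it is natural of degree $w$. Now \eqref{restEq} leaves four possibilities. In treating them, if $\X$ consists of quadratic forms, we replace it by its quotient $\Sym(U)$ or $\Alt(U)$ of polar forms. This preserves \eqref{gramEq}.
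\begin{enumerate}
\item Case: $e=1$ and $L'=\SL(W)$. This is row II.
\item Case: $e=1$ and $L'=\Cl(W)$. The image of $L'$ has index $O(qw\log q)$ in the group induced by $H_1$ on $\X$. The group $L'$ fixes a nondegenerate form in a space $\X_1$ among $\Alt(U)$, $\Sym(U)$, $\Her(U)$. The $\GL(U)$-orbit of that form has proportion bounded away from $0$, so $\delta(L',\X)=O(\delta(\GL(U),\X_1\oplus\X))$. Lemma \ref{tameLem}, for type (a) with $s=2$ and $r\geq4$, contradicts \eqref{gramEq}.
\item Case: $e=1$ and $L'=\SL(M)$, where $U=M\otimes_{k_0}k$ and $[k:k_0]=2$. Here \eqref{restEq} excludes orthogonal $L$. As an $L'$-module, $\X$ is $M^*\otimes M^*$ if $L$ is unitary, and $\Alt(M)^2$ if $L$ is symplectic. The index estimate of the previous case still holds. Lemma \ref{tameLem} with $s=2$ contradicts \eqref{gramEq}, unless $L$ is symplectic and $w$ is odd. That is row IV.
\item Case: $e=2$ and $L'=\SL_w(F)$. A subgroup of index $O(\log q)$ in $H_1$ acts on $\X$ through $\GL_w(F)$. Regard $U$ as an $F$-space. Extending scalars shows that $\X$ is $\Alt(U)\oplus\Her(U)$, or $\Sym(U)\oplus\Her(U)$, or, in the unitary case, $U^*\otimes(U^*)^\sigma$ with $\sigma$ of order $4$. Lemma \ref{tameLem} with $s=0$ contradicts \eqref{gramEq}.
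\end{enumerate}

By Step 2 and \eqref{slEq}, every natural component has $\lambda_i\leq d/2$.

\medskip\noindent\emph{Step 3: Some Lie component has $\lambda_i>d/2$.} Suppose not. By \eqref{sumEq} there are at least two Lie components. Number them so that $d_1\geq d_2\geq\cdots$, and put
\[
w:=d/d_1d_2,\qquad \tau_i:=d_i^2/\lambda_i>1,\qquad z:=\sum_{i\geq3}\lambda_i.
\]
From $(d/2-\lambda_1)(d/2-\lambda_2)\geq0$ we get
\begin{equation}\label{twoEq}
0.98\leq\frac{\lambda_1+\lambda_2+z}{d}\leq\frac12+\frac2{w^2\tau_1\tau_2}+\frac zd.
\end{equation}
Each term of $z$ is at most $d_1d_2=d/w$. The number of terms is at most the number of prime factors of $w$, counted with multiplicity. So $z/d\leq3/8$ for $w\geq5$, contrary to \eqref{twoEq}. The bound $z/d\leq(w^2-1)/65$ excludes $w=3,4$. For $w\leq2$ it gives
\begin{equation}\label{tauEq}
w^2\tau_1\tau_2<4.7.
\end{equation}

Both $L_1$ and $L_2$ are natural, by Lemma \ref{modLem}(2). Indeed, a non-natural one of degree at least $15$ has $\tau_i>5$, and one of smaller degree gives $\lambda_1+\lambda_2+z\leq d/2+27<0.98d$.

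Let $e_i$ be as in \eqref{natEq}. If $L_i$ is special linear, put $g_i:=e_i$; then $\tau_i\geq g_i$. Otherwise put $g_i:=2e_i$; then $\tau_i\geq4g_i/5$. By \eqref{slEq} and Step 2,
\[
g_1wd_2\geq2d_1,\qquad g_2wd_1\geq2d_2,
\]
and the $i$-th inequality is strict unless $L_i$ is special linear. So $\mu:=w^2g_1g_2\geq4$. If exactly one of $L_1,L_2$ is special linear, then $\mu\geq6$, and if neither is, then $\mu\geq8$. Both contradict \eqref{tauEq}. Hence both components are special linear, $\mu=4$, and both inequalities are equalities.

Thus $(w,e_1,e_2)$ is $(2,1,1)$, $(1,2,2)$ or $(1,4,1)$. In each case $V$, as an $L_1L_2$-module, is of type (c), with $n\geq6$ because $d\geq65$. The centralizer of $L_1L_2$ in $\GL(V)$ has order less than $q_0^4$, so $|H:L_1L_2|=O(q_0^4(n\log q_0)^2)$. Lemma \ref{tameLem} with $s=4$ gives $\delta(H,V)\to0$, a contradiction.

\medskip\noindent\emph{Step 4: One dominant component.} Let $L$ be a Lie component, of degree $m$, with $\lambda:=\log_q|L|>d/2$. It is not natural, so $\lambda<3m$ and $u:=d/m\leq5$. In particular $L$ is normal. The other components contribute at most $u^2-1$ to \eqref{sumEq}. Hence $\lambda\geq um-u^2-o(1)$ if $d$ is constant, and $\lambda\geq(u-o(1))m$ otherwise. Since $um\geq65$, this forces $u\leq3$. By Lemma \ref{modLem}(2), one of the following holds:
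\begin{enumerate}
\item[(i)] $u=1$, and the module is the irreducible adjoint module of $E_6$, $E_7$ or $E_8$;
\item[(ii)] $(\bL,m,u)$ is $(E_6,27,3)$ or $(E_7,56,2)$;
\item[(iii)] $L$ is quadratic and $u\leq2$.
\end{enumerate}

In (i) and (ii) we have $q\to\infty$, and the lower bound on $\lambda$ shows that $L$ is defined over $F$ itself. The group $\bL\times\GL_u$ has no dense orbit. In (i) this holds because $m\geq\dim\bL-1$, while all stabilizers in $\bL$ have dimension at least the rank. In (ii) it holds over $\mathbb C$ by \cite{SK}. These modules are defined over $\mathbb Z$, so it holds in every characteristic by semicontinuity of stabilizer dimension. Thus the orbits of the group of $F$-points have proportion $O(1/q)$. Since $|\Out(L)|=O(\log q)$, we get $\delta(H,V)\to0$.

In (iii) we have $m\geq33$ and $|L|\geq q^{0.98d-3}\geq|V|^{0.93}$. Let $N$ be the natural module of the classical group of which $L$ is a quotient, of dimension $n$ over $k$. A product of two different Steinberg twists of $N$ or $N^*$ has field of definition $k$, unless it is the scalar extension of $\Her(N)$ up to an automorphism of $L$. Comparing orders leaves the following possibilities for the $\IF_pL$-module $V$, up to automorphisms of $L$. In each, $|H:L|$ is at most $O(n\log|k|)$ times the order of the centralizer of $L$ in $\GL(V)$.
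\begin{enumerate}
\item Case: $\SL(N)$ acts on one or two copies of $\Alt(N)$, $\Sym(N)$ or $\Her(N)$. One copy is row V, and two copies of $\Alt(N)$ with $n$ odd is row VI. Otherwise $V$ is of type (a), the centralizer is $\GL_2(k_0)$, and $m\geq33$ gives $r\geq5$. Apply Lemma \ref{tameLem} with $s=4$.
\item Case: $\Cl(N)$ acts on the nontrivial composition factor of a space $\X_2$ among $\Alt(N)$, $\Sym(N)$, $\Her(N)$. Here $n\geq9$. Choose $\X_1$ to contain a nondegenerate invariant form, as in Step 2, so that $\X_1\oplus\X_2$ is of type (a). The centralizer is $F^\times$, and $q|\X_2|/|V|\leq q_0^3$. Apply Lemma \ref{tameLem} with $s=3$ and $r\geq4$.
\item Case: $\SL(N)$ acts on the nontrivial composition factor of $N^*\otimes N$, and $n\geq9$. Apply Lemma \ref{tameLem} for type (b), with $\sigma=1$ and $s=3$.
\item Case: $\SL(N)$ acts on one of the two modules of row VII, and $n\geq9$. As row VII fails, $q_0^n\to\infty$. If $|k|$ is bounded, apply the first assertion of Lemma \ref{tameLem}.

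Otherwise almost all tensors are nonsingular. A subgroup of index at most $2$ in $H$ lies in $k^\times\GL(N)\Aut(k)$. Write the action of $\GL(N)$ as $A\mapsto gA\psi(g)^{-1}$, with $\psi$ as in the proof of Lemma \ref{tameLem}. Taking $g=A^{-1}$ shows that $\psi$, and so $\sigma^2=\psi^2$, fixes every nonsingular orbit. The scalars induced by $\GL(N)$ have index at most $q_0+1$ in $k^\times$. So an $H$-orbit meets only $O(q_0\log q_0)$ nonsingular $\GL(N)$-orbits. Apply the second assertion of Lemma \ref{tameLem} with $s=1$.
\end{enumerate}
Each application gives $\delta(H,V)\to0$. This contradiction proves the theorem.\qed

\subsection{Examples for Theorem \ref{thmA}}\label{exSub}

We verify Remark \ref{mainRem}(1), taking for $H$ the normalizer of the image of $L$ in $\GL(V)$. In this subsection, ``many'' means a proportion bounded below by a positive absolute constant.

In row I, the many injective maps $W^*\to N$ form one $\GL(N)$-orbit. The many forms of maximal rank fall into at most two orbits of the general linear group, which settles row V. By Witt's theorem, the injective maps $W^*\to N$ with a given pull-back form are one orbit of the isometry group. By the order formulas, many maps are injective with a pull-back of maximal rank. This settles row II, and row III with $\dim W=1$.

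For row VI, let $N$ have basis $x_0,\ldots,x_h,y_1,\ldots,y_h$. Take the two alternating forms whose only nonzero pairings are $(x_i,y_i)=1$ and $(x_{i-1},y_i)=1$, respectively. Over $\overline{\IF}_p$, every nonzero combination has corank one, and the radicals span $\langle x_0,\ldots,x_h\rangle$. The stabilizer of the pair acts on this span and on the quotient by mutually inverse scalars. Its unipotent part consists of the $h\times(h+1)$ Hankel matrices. So the stabilizer has order $(|k|-1)|k|^{2h}$, and the orbit has proportion greater than $1/4$.

For row IV, the pull-back is an alternating $m\times m$ matrix over $k$, that is, a pair of such matrices over $k_0$. The orbit just described contains many of these matrices, all of corank one. All matrices of corank one have equally many injective preimages. So Witt's theorem again gives an orbit with many elements.

In row VII, the stabilizer of the identity matrix lies in $\GL_n(k^{\sigma^2})$. Hence $\delta\geq|k^\sigma|^{-2n^2}/4$, however large $k$ is.

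Finally, $\GL_1\times\mathrm{Spin}_{14}$ has a dense orbit on the $64$-dimensional half-spin module over $\mathbb C$ \cite{SK}. The same therefore holds in every large characteristic $p$, with stabilizers having boundedly many connected components. The $\IF_p$-points give pairs with $\delta$ bounded away from $0$. They admit no reduction, are not in the table, and lie in no $\GamL_d(q)$ with $d<64$.

\subsection{Proof of Theorem \ref{thmB}}\label{onsSub}

\emph{Reduction to almost simple groups.} By the O'Nan--Scott theorem \cite{LPS}, either $P$ has a regular nonabelian socle $T^l$ with $T$ simple, or $P\leq Y\wr S_l$ in product action, where $Y$ is almost simple or of simple diagonal type and the socle of $P$ is the $l$-th power of that of $Y$.

In the first case, $\rho\leq\delta(\Aut(T)\wr S_l,T^l)\leq\maol(T)$ by Lemma \ref{redLem}(1). So $|T|$ is bounded by the theorem of Bors quoted in the introduction \cite[Theorem 1.1.2(2)]{Bor}. The binomial bound then bounds $l$.

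In the second case, Lemma \ref{redLem}(1) gives $\delta(Y)\geq\rho$ and bounds $l(1-\delta(Y))$. In particular, if $Y$ has bounded degree, so has $P$. Suppose that $Y$ is diagonal, with socle $T^h$. If $h=2$, then $\delta(Y)\leq2\maol(T)$. If $h\geq3$, the preimage in $T^h$ of a suborbit is covered by $|T||\Aut(T)|$ orbits of $S_h$. Each has proportion at most $6/|T|^3$, which bounds $|T|$. Each also has proportion $O(\sqrt{|T|/h})$, which then bounds $h$.

It remains to consider a sequence of almost simple groups $Y$ with $\delta(Y)\geq\rho$ and $|S|\to\infty$. Let $H$ be a point stabilizer, so that $|H|^2\geq\rho|Y|$.

\medskip\noindent\emph{Alternating groups.} Let $S=A_m$. A primitive subgroup of $S_m$ not containing $A_m$ has order less than $4^m$ \cite{PS}, so $H$ is intransitive or imprimitive. For the action on $j$-sets, $j\leq m/2$, the suborbit proportions form a hypergeometric distribution with variance of order $j^2/m$. Its largest value is bounded away from $0$ exactly when the variance is bounded. This gives (1) and its converse.

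Now let $Y$ act on the partitions into $b$ parts of size $a$, and put $\mu:=a/b$. The intersection matrix of a fixed ordered partition with a random one is distributed as $b^2$ independent Poisson variables of mean $\mu$, conditioned on all row and column sums being $a$. Given the total, the row sums are independent of the column sums. So the condition has probability at least $(3\sqrt a)^{-2b}$. A suborbit accounts for at most $b!^2$ matrices. Hence
\[
\delta(Y)^{1/b}\leq9ab^2\theta^b,
\]
where $\theta$ is the largest Poisson probability. We have $\theta=\exp(-\mu)$ for $\mu\leq1$, and $\theta\leq(3\mu)^{-1/2}$ for $\mu\geq1$. So $\delta(Y)\to0$, unless $b=2$ or $a<4\log b$.

If $b=2$, the hypergeometric estimate applies. If $3\leq a<4\log b$, then $|H|^2\leq a^{2m}m^{2m/3}=o(m!)$. If $a=2$, a point stabilizer $H^*$ in $S_m$ satisfies $|H^*|^2/m!=O(\sqrt b)$, while every two-point stabilizer in $S_m$ has order at least $2b$. In all cases $\delta(Y)\to0$.

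\medskip\noindent\emph{Lie type of bounded rank.} Write $S=(\bG^\Phi)'$ with $\bG$ simple and adjoint, where the parameter $q$ of $\Phi$ tends to infinity. Put $H_0:=H\cap S$. As $|Y:S|=O(\log q)$, there is $g\in S$ with
\begin{equation}\label{dcEq}
|S|=O(|H_0gH_0|\log q).
\end{equation}
By Larsen and Pink \cite[Theorem 0.5]{LP}, there are two possibilities. Either $(\bG^\Psi)'\leq H_0\leq\bG^\Psi$ for a Steinberg endomorphism $\Psi$, or $H_0$ stabilizes a subspace that is not $\bG$-invariant, in a representation depending only on the root system.

In the first case $\Phi=\Psi^h$ by \cite[Lemma 2.5.7]{GLS}, and \eqref{dcEq} forces $h=2$. The element $z:=g\Psi(g)^{-1}$ is inverted by $\Psi$, so $C_\bG(z)$ is $\Psi$-stable. It has positive dimension, and hence at least $\sqrt q-1$ fixed points. These lie in $\bG^\Psi\cap g\bG^\Psi g^{-1}$. So $|H_0gH_0|=O(|S|/\sqrt q)$, contrary to \eqref{dcEq}.

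In the second case, let $\bK_0<\bG$ be the stabilizer of the subspace. Extend the elements of $H$ to abstract automorphisms of $\bG$ commuting with $\Phi$ \cite[Theorem 2.5.4]{GLS}. Let $\bK$ be the intersection of the images of $\bK_0$ under the group generated by these and $\Phi$. All the images contain $H_0$ and are defined by equations of bounded degree. So $\bK$ has boundedly many connected components, by B\'ezout's theorem. If $\bK^\circ$ is not reductive, the $\Phi$-fixed points of its unipotent radical form a nontrivial $p$-subgroup of $S$ normalized by $H$. Then (2) holds, by the Borel--Tits theorem and the maximality of $H$.

Suppose that $\bK^\circ$ is reductive. A double coset of $(\bK^\circ)^\Phi$ in $\bG^\Phi$ has $O(q^D)$ elements, where $D$ is the dimension of the corresponding double coset of $\bK^\circ$. So \eqref{dcEq} implies that $\bK^\circ$ has a dense orbit on the affine variety $\bG/\bK^\circ$. This is impossible (compare \cite{Bru}), for the following reason. All invariant functions would be constant, so the base point would be the only closed orbit. A point fixed by a maximal torus $\mathbf T$ of $\bK^\circ$ has a closed orbit. Hence $N_\bG(\mathbf T)\leq\bK^\circ$. Then $\bK^\circ$ has the rank and the Weyl group of $\bG$, so it has as many roots, and $\bK^\circ=\bG$.

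\medskip\noindent\emph{Classical groups of dimension $n\to\infty$.} Here $|H\cap S|\geq|S|^{1/2-o(1)}$. By Aschbacher's theorem, Liebeck's order bound \cite{Lie85} and the tables in \cite[Chapters 3 and 4]{KL}, $H$ lies in one of the following classes: $\mathcal C_1$; $\mathcal C_2$ with two summands; $\mathcal C_3$ or $\mathcal C_5$ for a field extension of degree two; $\mathcal C_8$. We may assume that $H$ is not parabolic.

First take the two actions in (4), with $q$ any power of $2$. Let $\beta$ be the alternating form. For nonsingular vectors $u,u'$ of norm $1$, consider $\beta(u,u')$. For quadratic forms $Q$ and $Q+\beta(u,\cdot)^2$, consider $Q(u)$. Each of these is constant on suborbits up to field automorphisms, and takes any given value with probability $O(1/q)$. So $q$ is bounded.

In the other cases, let $I$ be the isometry group of the natural module. Up to index $q^{O(1)}$, the group $H\cap S$ is the image of the stabilizer $K\leq I$ of one further datum $J$. This is a projection, a generator of a quadratic extension field, a semilinear involution or a form. View $I$ and $K$ as the $k_0$-points of algebraic groups $\bI$ and $\bK$. Here $k_0$ is the field of scalars, or its subfield of index two if a Hermitian form or a semilinear involution is involved, and $q_0:=|k_0|$. Over $\overline{\IF}_p$ there are three situations. In each we give a lower bound $r$ for the codimension of $\bK g\bK$, where $g\in\bI^\circ$.
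\begin{itemize}
\item $\bI=\bK\times\bK$, with $\bK$ diagonal. Double cosets correspond to conjugacy classes, so we may take $r=\lfloor n/2\rfloor$.
\item $\bI=\GL_n$, and $\bK$ is symplectic or, for odd $p$, orthogonal. We may take $r=\lfloor n/2\rfloor$ by the proof of Lemma \ref{tameLem}.
\item $\bK$ is the stabilizer of a projection $J$ of rank $j\leq n/2$, where $j=n/2$ outside $\mathcal C_1$. Split off $r=\max\{1,\lfloor j/2\rfloor\}$ orthogonal $J$-invariant blocks of dimension $2$ or $4$, on each of which an element of $\bI^\circ$ interchanges the image and kernel of $J$. On each block the characteristic polynomial of $JJ^g$ is a nonconstant function of $g$. So $r$ algebraically independent functions are constant on double cosets.
\end{itemize}
Now $K\cap K^g$ is the automorphism group of the system $v$ formed by the classical space, $J$ and $J^g$. Lemma \ref{sysLem} gives
\[
|KgK|/|I|=O(4^tq_0^{-r}).
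\]
Outside $\mathcal C_1$ we have $r\geq\lfloor n/4\rfloor$ and $4^t\leq q_0^{o(n)}$, so $\delta(Y)\to0$.

In $\mathcal C_1$, the set acted upon is $I/K$, and each suborbit of $Y$ is covered by $O(\log q)$ orbits of $K$. Moreover $v=v'\oplus v''$, where $v'$ has dimension $O(j)$ and contains the images of $J$ and $J^g$, and both maps vanish on $v''$. By Lemma \ref{sysLem}, $4^t$ is bounded if $j$ is, and $4^t\leq q_0^{o(j)}$ otherwise. So $\rho=O(4^tq_0^{-r}\log q)$ bounds $q^j$, which is (3).

\medskip\noindent\emph{The converse.} Case (1) was treated above. In (2), the parabolic subgroups in generic position to a given one form a suborbit. By the order formulas, its proportion is bounded below by a positive absolute constant, since in large rank the Levi subgroup has at most three simple factors. In (3) and (4), Witt's theorem bounds the number of suborbits in terms of $C$. Finally,
\[
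\delta(Y\wr S_l)\geq\delta(Y)^l\geq\exp(-C/\rho).\tag*{\qedsymbol}
\]

\section{Concluding remarks}\label{sec4}

For the primitive pairs in Theorem \ref{thmA}(2), with $q$ chosen as in Subsection \ref{primSub}, Lemma \ref{ordLem} shows that the Lie components generate a group of order at least $q^{d-1-o(1)}$. Examples come from the sporadic spaces of \cite{Che,SK}. Rows IV and VII indicate that subfield subgroups and Frobenius twists will add to them.

\begin{problem}
List the primitive subgroups of $\GamL_d(q)$, $d\leq64$, that have an orbit of proportion at least $\rho$, for $q$ large in terms of $\rho$.
\end{problem}

Our arguments with sequences give no value for the constants $C$.

\begin{question}
How fast must the constants $C$ in Theorems \ref{thmA} and \ref{thmB} grow as $\rho\to0$? What are the exceptions for $\rho=1/2$?
\end{question}

\end{document}
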